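\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sph}{\mathbb{S}^{d-1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\proj}{\operatorname{proj}}

\begin{document}

\title[The Hardy-Rellich inequality on the sphere]
{A short proof of the Hardy-Rellich inequality on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hardy-Rellich inequality, optimal constant, uncertainty principle, unit sphere}
\subjclass[2020]{26D10, 42C10, 33C55}

\begin{abstract}
Dai and Xu proved that functions of mean zero on $\sph$ satisfy
$$
 \int_{\sph}|f|^2\,d\sigma\le C\min_{e\in\sph}
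 \int_{\sph}(1-\la x,e\ra)\,|(-\Delta_0)^{1/2}f|^2\,d\sigma
$$
with a finite $C$ exactly when $d\ne3$. They showed that the best constant is
$8/(d-3)^2$ for $d=2,4,5$, and also for $d\ge6$ if the harmonics of low degree
are excluded. We prove the whole theorem by an integration by parts, a completion
of squares and a scaling argument, without special functions or machine
computation. The method also gives the best constant for all functions of mean
zero in every dimension $d\ne 3$: it is $8/(d-3)^2$ for $d\le7$ and $1/(d-5)$ for $d\ge7$.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give an elementary proof of the Hardy-Rellich
inequality on the unit sphere $\sph$ of $\RR^d$, $d\ge 2$. Its Euclidean model is
$$
 \int_{\RR^d}|f(x)|^2\,dx\le c\int_{\RR^d}\|x\|^2\,|(-\Delta)^{1/2}f(x)|^2\,dx;
$$
see \cite{Ya} for sharp constants in inequalities of this kind. On the sphere,
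$\Delta$ is replaced by the Laplace-Beltrami operator $\Delta_0$, and the weight by
$1-\la x,e\ra=\frac12\|x-e\|^2$. This leads to the inequality
\begin{equation}\label{HR}
 \int_{\sph}|f(x)|^2\,d\sigma(x)\le C\min_{e\in\sph}
 \int_{\sph}(1-\la x,e\ra)\,|(-\Delta_0)^{1/2}f(x)|^2\,d\sigma(x)
\end{equation}
for functions of mean zero. The main theorem of Dai and Xu \cite{DX} says that
\eqref{HR} holds with a finite constant if and only if $d\ne3$, and that
$8/(d-3)^2$ is then the optimal constant for functions orthogonal to all
polynomials of degree at most $n(d)$. Their cutoff is $n(d)=0$ for $d=2,4,5$,
$n(6)=4$, and $n(d)\le3(d-2)^3/16$ in general. They leave open the optimal
constant for all functions of mean zero when $d\ge6$.

The proof in \cite{DX} uses an explicit basis of spherical harmonics to pass to
a tridiagonal quadratic form. The coefficients of this form are factored into
quotients of Gamma functions, so that the discrete Hardy inequality can be
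applied. The resulting weights are bounded by means of a monotonicity lemma,
whose proof involves a third order difference computed by a computer algebra
system, together with numerical evaluations in low dimensions.

We keep their idea of passing to a tridiagonal form, but we obtain its
coefficients $\gamma_n$ from an integration by parts, without choosing a basis. The
factorization, the Hardy inequality and the monotonicity lemma are all replaced by
\begin{equation}\label{amgm}
 \gamma_na_na_{n+1}\le\frac{2n+1}{4n}\,a_n^2+\frac{n}{2n+1}\,\gamma_n^2\,a_{n+1}^2 .
\end{equation}
Since $\gamma_n^2$ is rational in $n$, so are the weights that remain, and the
required bound is read off from the single identity \eqref{key}. The argument
treats all dimensions together, the circle included. It also lowers the cutoff
to $n(6)=0$ and to $n(d)\le(d-1)(d-5)/2$ for $d\ge7$. A second choice of the
coefficients in \eqref{amgm} shows that the optimal constant without a cutoff
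is $1/(d-5)$ for $d\ge7$.

Completing squares in a tridiagonal form is a classical device. It underlies the
theory of chain sequences \cite{Ch}, and it is the discrete case of the ground
state representation; see \cite{KPP,KS} for its use in the discrete Hardy
inequality. Our contribution is the choice of the squares. A ground state
representation for a different, fractional, Hardy inequality on the sphere is
given in \cite{ACL}, and the uncertainty principle of \cite{DX} is extended to
weighted spheres in \cite{Fe,Xu}. We know of no earlier proof of the full
theorem other than that of \cite{DX}. However, for $d\ge4$ the constants without
a cutoff can also be deduced, by duality and stereographic projection, from the
Hardy-Poincar\'e inequalities of Bonforte, Dolbeault, Grillo and V\'azquez
\cite{BDGV}. Those rest on the spectral analysis of a hypergeometric operator,
following Denzler and McCann \cite{DM}. This connection, explained in
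Remark~\ref{rem:HP}, is how we found the value $1/(d-5)$; our proofs do not use it.

Section 2 contains the reduction to sequences. The theorem of Dai and Xu is
proved at the beginning of Section 3, and the rest of that section deals with
the refinements. In Section 4 we derive the uncertainty principle.

\section{Spherical harmonics and a tridiagonal form}

We normalize $d\sigma$ to have total mass one, and write $\|\cdot\|_2$ and
$\la\cdot,\cdot\ra_2$ for the norm and inner product of $L^2(\sph)$. Functions
are real valued; the complex case of \eqref{HR} follows by adding the
inequalities for the real and imaginary parts. Throughout,
\begin{equation}\label{notation}
 \lambda=\frac{d-2}{2},\qquad \mu_n=n(n+2\lambda),\qquad
 \rho=\lambda(\lambda-1),\qquad \kappa=\frac\rho2+\frac18=\frac{(d-3)^2}{8}.
\end{equation}

We need only the basic facts on spherical harmonics \cite[Chapter 1]{DXbook}.
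The space $L^2(\sph)$ is the orthogonal sum of the spaces $\CH_n$ of spherical
harmonics of degree $n\ge0$, the polynomials of degree at most $n$ restrict to
$\CH_0\oplus\dots\oplus\CH_n$, and $-\Delta_0=\mu_n$ on $\CH_n$. Let $\proj_n$ be the
orthogonal projection onto $\CH_n$ and $\nabla_0$ the spherical gradient. On the
Sobolev space $W_2^1(\sph)$ we have
$$
 (-\Delta_0)^{1/2}f=\sum_{n\ge1}\sqrt{\mu_n}\,\proj_nf,\qquad
 \|\nabla_0f\|_2^2=\sum_{n\ge1}\mu_n\|\proj_nf\|_2^2 .
$$
For $m\ge0$ let
$$
 V_m=\{f\in W_2^1(\sph):\ \proj_nf=0\ \text{ for }0\le n\le m\}.
$$
Thus $V_0$ consists of the functions of mean zero.

By degree and parity, $x_1\CH_n$ is orthogonal to $\CH_k$ unless $|k-n|=1$.
Hence, if $T_n:\CH_n\to\CH_{n+1}$ is defined by $T_nY=\proj_{n+1}(x_1Y)$, and
$T_{-1}=0$, then
\begin{equation}\label{three}
 x_1Y=T_nY+T_{n-1}^*Y,\qquad Y\in\CH_n.
\end{equation}
The norm of $T_n$ will be expressed through the positive numbers $\gamma_n$ given by
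\begin{equation}\label{gamma}
 \gamma_n^2=\frac{(n+1)(n+2\lambda)}{(n+\lambda)(n+\lambda+1)}
 =1-\frac{\rho}{(n+\lambda)(n+\lambda+1)},\qquad n\ge1.
\end{equation}

\begin{lem}\label{lem:T}
For $n\ge1$ we have $\|T_n\|=\gamma_n/2$. Moreover, there are unit vectors
$Z_n\in\CH_n$ such that $T_nZ_n=\|T_n\|Z_{n+1}$ for all $n\ge0$.
\end{lem}

\begin{proof}
Let $Y\in\CH_n$. Since $|\nabla_0x_1|^2=1-x_1^2$, the product rule gives
$$
 |\nabla_0(x_1Y)|^2=\la\nabla_0Y,\nabla_0(x_1^2Y)\ra+(1-x_1^2)Y^2 .
$$
Integrating by parts, we get
$\|\nabla_0(x_1Y)\|_2^2=(\mu_n-1)\|x_1Y\|_2^2+\|Y\|_2^2$. In view of \eqref{three}
and $\mu_{n\pm1}=\mu_n+1\pm2(n+\lambda)$, this says that
\begin{equation}\label{comm}
 2(n+\lambda+1)\|T_nY\|_2^2=\|Y\|_2^2+2(n+\lambda-1)\|T_{n-1}^*Y\|_2^2 .
\end{equation}
The last term is absent for $n=0$, and its coefficient is nonnegative for
$n\ge1$. Taking the maximum over unit vectors $Y$, we find that $t_n=\|T_n\|$ satisfies
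$$
 2(n+\lambda+1)t_n^2=1+2(n+\lambda-1)t_{n-1}^2 .
$$
In particular $t_n>0$. After multiplication by $2(n+\lambda)$ the relation telescopes to
$$
 4(n+\lambda)(n+\lambda+1)t_n^2=\sum_{k=0}^n2(k+\lambda)=(n+1)(n+2\lambda),
$$
which is the first assertion.

Put $Z_0=1$ and $Z_{n+1}=T_nZ_n/t_n$. As $\dim\CH_0=1$, $Z_1$ is a unit vector.
If $Z_{n-1}$ and $Z_n$ are unit vectors, then
$t_{n-1}\ge\|T_{n-1}^*Z_n\|_2\ge\la Z_n,T_{n-1}Z_{n-1}\ra_2=t_{n-1}$. So \eqref{comm}
gives $\|T_nZ_n\|_2=t_n$, and $Z_{n+1}$ is a unit vector too.
\end{proof}

For a real sequence $a=(a_n)_{n\ge1}\in\ell^2$, define
$$
 Q(a)=\sum_{n\ge1}\bigl(a_n^2-\gamma_na_na_{n+1}\bigr).
$$
If $g\in L^2(\sph)$ has mean zero and $a_n=\|\proj_ng\|_2$, then \eqref{three} and
Lemma~\ref{lem:T} give
\begin{equation}\label{reduce}
 \int_{\sph}(1-x_1)g^2\,d\sigma
 =\sum_{n\ge1}\Bigl(a_n^2-2\la T_n\proj_ng,\proj_{n+1}g\ra_2\Bigr)\ge Q(a).
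\end{equation}

\begin{prop}\label{prop:reduce}
Let $m\ge0$ and $C>0$. The inequality \eqref{HR} holds for all $f\in V_m$ if and only if
\begin{equation}\label{discrete}
 \sum_{n\ge1}\frac{a_n^2}{\mu_n}\le C\,Q(a)
\end{equation}
for all $a\in\ell^2$ such that $a_n=0$ for $n\le m$.
\end{prop}

\begin{proof}
Since $V_m$ and $\Delta_0$ are invariant under rotations, we may fix
$e=(1,0,\dots,0)$. If \eqref{discrete} holds, apply \eqref{reduce} to
$g=(-\Delta_0)^{1/2}f$ and note that $\|f\|_2^2=\sum a_n^2/\mu_n$. Conversely, for
$f=\sum\mu_n^{-1/2}a_nZ_n$ the two sides of \eqref{HR}, with this $e$, are exactly
those of \eqref{discrete}.
\end{proof}

\section{The Hardy-Rellich inequality and its optimal constants}

Given positive numbers $p_n$, $n\ge 1$, set
$$
 q_1=0,\qquad q_{n+1}=\frac{\gamma_n^2}{4p_n},\qquad w_n=1-p_n-q_n .
$$
If $a\in\ell^2$ and $\sum(p_n+q_n)a_n^2<\infty$, then expanding the squares shows that
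\begin{equation}\label{squares}
 Q(a)=\sum_{n\ge1}w_na_n^2+\sum_{n\ge1}\bigl(\sqrt{p_n}\,a_n-\sqrt{q_{n+1}}\,a_{n+1}\bigr)^2 .
\end{equation}
By Proposition~\ref{prop:reduce}, the inequality \eqref{HR} therefore holds on $V_m$ as
soon as $p_n$ and $q_n$ are bounded and $\mu_nw_n\ge1/C$ for all $n>m$.

The following is the theorem of Dai and Xu, with a smaller cutoff.

\begin{thm}\label{thm:main}
Let $n(d)=0$ for $2\le d\le6$ and $n(d)=\lfloor(d-1)(d-5)/2\rfloor$ for $d\ge7$.
\begin{enumerate}[\rm (i)]
\item If $d\ne3$, then \eqref{HR} holds on $V_0$ with $C=8$.
\item If $d\ne3$, then \eqref{HR} holds on $V_{n(d)}$ with $C=8/(d-3)^2$.
\item If \eqref{HR} holds on $V_m$ for some $m\ge0$, then $(d-3)^2C\ge8$.
Hence the constant in {\rm(ii)} is optimal, and no finite constant exists for $d=3$.
\end{enumerate}
\end{thm}

For $d\ge7$ we have $n(d)\le(d-2)^2/2\le3(d-2)^3/16$, so the bound on the cutoff
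in \cite{DX} is included.

\begin{proof}
Choose $p_n=(2n+1)/(4n)$, as in \eqref{amgm}. Then $w_1=1/4$. For $n\ge2$ write
$D_n=(n+\lambda-1)(n+\lambda)$. By \eqref{gamma},
$q_n=\frac{n-1}{2n-1}(1-\rho/D_n)$, and so
\begin{equation}\label{w}
 w_n=\frac1{2n-1}\left(\frac1{4n}+\frac{(n-1)\rho}{D_n}\right).
\end{equation}

(i) If $d\ne3$, then $\rho\ge0$. Hence $w_n\ge1/(8n^2)$ and $\mu_nw_n\ge1/8$ for all $n\ge1$.

(ii) We have to show that $\mu_nw_n\ge\kappa$ for $n>n(d)$. The index $n=1$ occurs only
for $d\le6$, and then $\mu_1w_1=(d-1)/4\ge\kappa$. Let $n\ge2$. From \eqref{w} and
$(n-1)(n+2\lambda)=D_n-\lambda(\lambda+1)$ we get
\begin{align*}
 (2n-1)\mu_nw_n&=\frac{n+2\lambda}{4}+n\rho-\frac{\lambda^2(\lambda^2-1)n}{D_n}\\
 &=(2n-1)\kappa+\frac18+\frac{\lambda^2}{2D_n}\bigl(D_n-2(\lambda^2-1)n\bigr).
\end{align*}
The last bracket equals $n(n+1)-(2n-1)\rho$. Therefore
\begin{equation}\label{key}
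 \mu_nw_n=\kappa+\frac1{8(2n-1)}+\frac{\lambda^2}{2D_n}
 \left(\frac{n(n+1)}{2n-1}-\rho\right).
\end{equation}
The quotient $n(n+1)/(2n-1)$ is at least $2$ and at least $(2n+3)/4$, while
$\rho=(d-2)(d-4)/4$. So the last term is nonnegative if $d\le6$, and also if
$2n\ge(d-1)(d-5)$. This proves (ii).

(iii) Take $a_n=\varphi(n/N)$ with $0\ne\varphi\in C_c^\infty(0,\infty)$. For large $N$
we have $a_n=0$ for $n\le m+1$, and then
$$
 Q(a)=\frac12\sum_{n\ge1}(a_{n+1}-a_n)^2+\sum_{n\ge1}(1-\gamma_n)a_na_{n+1}.
$$
As $n\to\infty$, $n^2(1-\gamma_n)\to\rho/2$ and $\mu_n/n^2\to1$. Multiply
\eqref{discrete} by $N$ and let $N\to\infty$. The Riemann sums converge, and we obtain
$$
 \int_0^\infty\frac{\varphi^2}{t^2}\,dt\le
 \frac C2\int_0^\infty\Bigl((\varphi')^2+\rho\,\frac{\varphi^2}{t^2}\Bigr)dt .
$$
With $\varphi(t)=\sqrt t\,\psi(\log t)$, where $0\ne\psi\in C_c^\infty(\RR)$ is arbitrary, this reads
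$$
 \int_\RR\psi^2\le C\kappa\int_\RR\psi^2+\frac C2\int_\RR(\psi')^2 .
$$
Replacing $\psi(s)$ by $\psi(\varepsilon s)$ and letting $\varepsilon\to0$ gives $C\kappa\ge1$.
\end{proof}

This completes the proof of the main theorem of \cite{DX}. We turn to the question
left open there.

\begin{thm}\label{thm:sharp}
For $d\ne3$, the optimal constant in \eqref{HR} on $V_0$ is
$$
 C_d=\frac8{(d-3)^2}\quad\text{if } d\le7,\qquad\qquad
 C_d=\frac1{d-5}\quad\text{if } d\ge7 .
$$
\end{thm}

\begin{proof}
For $d\le6$ this is contained in Theorem~\ref{thm:main}. For $d\ge7$ choose
$$
 p_n=\frac{(n+1)\,\mu_{n+1}}{2(n+\lambda)\,\mu_n},\qquad\text{so that}\qquad
 q_n=\frac{(n+2\lambda-1)\,\mu_{n-1}}{2(n+\lambda)\,\mu_n},\qquad n\ge1 .
$$
Both sequences are bounded. Since $\mu_{n\pm1}=\mu_n+1\pm2(n+\lambda)$,
$$
 \mu_n(p_n+q_n)=\mu_n+1+(n+1)-(n+2\lambda-1)=\mu_n-(d-5).
$$
Thus $\mu_nw_n=d-5$ for every $n\ge1$, and \eqref{HR} holds on $V_0$ with $C=1/(d-5)$.

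For $d=7$ this constant equals $8/(d-3)^2$, so it is optimal by
Theorem~\ref{thm:main}(iii). For $d\ge8$ define $h_1=1$ and
$h_{n+1}=h_n\sqrt{p_n/q_{n+1}}$. Then
$$
 \frac{h_{n+1}}{h_n}=\frac{2p_n}{\gamma_n}=1+\frac{3-\lambda}{n}+O(n^{-2}),
$$
and $(h_n)$ is bounded because $\lambda\ge3$. For $a_n=h_n\max\{1-n/N,0\}$, the
identity \eqref{squares} gives
$$
 Q(a)-(d-5)\sum_{n\ge1}\frac{a_n^2}{\mu_n}=\frac1{N^2}\sum_{n<N}p_nh_n^2=O(N^{-1}).
$$
As $\sum a_n^2/\mu_n\ge a_1^2/\mu_1$ and $a_1\to1$ when $N\to\infty$, no smaller
constant is possible in \eqref{discrete}.
\end{proof}

\begin{rem}\label{rem:HP}
The second choice of $p_n$ has the following origin. For $d\ge4$, the dual form of
\eqref{HR} on $V_0$ is
$$
 \inf_{c\in\RR}\int_{\sph}\frac{|u-c|^2}{1-x_1}\,d\sigma\le C\,\|\nabla_0u\|_2^2 .
$$
Under stereographic projection, where $1-x_1=2/(1+\|y\|^2)$, it becomes
$$
 \frac2C\,\inf_{c\in\RR}\int_{\RR^{d-1}}\frac{|u-c|^2\,dy}{(1+\|y\|^2)^{d-2}}
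 \le\int_{\RR^{d-1}}\frac{|\nabla u|^2\,dy}{(1+\|y\|^2)^{d-3}} .
$$
This is one of the Hardy-Poincar\'e inequalities of \cite{BDGV}. The best value of
$2/C$ found there is $(d-3)^2/4$ for $d\le7$ and $2(d-5)$ for $d\ge7$, in agreement
with Theorem~\ref{thm:sharp}. For $d\ge8$ it is attained by $u=1/(1-x_1)$. We chose
$p_n$ so that the squares in \eqref{squares} vanish on the coefficients of $-\Delta_0u$.
\end{rem}

\begin{rem}
Dai and Xu also treat the weight $(1-t^2)^{\lambda-1/2}$ on $[-1,1]$ for real
$\lambda>-1/2$, with $\Delta_0$ replaced by the Gegenbauer operator and $1-\la x,e\ra$
by $1-t$. The three-term relation of the orthonormal Gegenbauer polynomials has
the coefficients $\gamma_n/2$, so their inequality is again \eqref{discrete}, and the
proof of Theorem~\ref{thm:main} applies with $d=2\lambda+2$ real. By \eqref{key} and
part (iii), the inequality fails for $\lambda=1/2$ and has the optimal constant
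$8/(2\lambda-1)^2$ for all other $\lambda\in[0,2]$. For the remaining $\lambda$ we have
$\rho>0$, and \eqref{w} gives a finite constant. The interval $[0,2]$ covers the range
$1<\lambda<\lambda_0\approx1.8258$, for which the optimal constant was predicted in
\cite{DX} on numerical evidence.
\end{rem}

\section{The uncertainty principle}

For completeness we derive the uncertainty principle of \cite[Theorem 4.1]{DX}, now
with the constants $C_d$ of Theorem~\ref{thm:sharp}. The two arguments in the proof
are condensed from that paper.

\begin{thm}\label{thm:UP}
Let $d\ge2$, $f\in V_0$ and $\|f\|_2=1$. Then
\begin{equation}\label{UP}
 \min_{e\in\sph}\left[\int_{\sph}(1-\la x,e\ra)|f(x)|^2\,d\sigma(x)\right]\|\nabla_0f\|_2^2\ge B_d
\end{equation}
holds with $B_d=(d-1)\bigl(1-2/\sqrt{d+3}\bigr)$. If $d\ne3$, it also holds with $B_d=1/C_d$.
\end{thm}

\begin{proof}
After a rotation, the left side is $(1-\tau)E$, where $\tau=\int_{\sph}x_1f^2\,d\sigma$
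and $E=\|\nabla_0f\|_2^2$. Let $a_n=\|\proj_nf\|_2$. If $d\ne3$, then the Cauchy-Schwarz
inequality, \eqref{discrete} and \eqref{reduce} give the second assertion:
$$
 1\le\Bigl(\sum_{n\ge1}\frac{a_n^2}{\mu_n}\Bigr)\Bigl(\sum_{n\ge1}\mu_na_n^2\Bigr)
 \le C_d\,Q(a)\,E\le C_d(1-\tau)E .
$$

For any $d$, the relation $-\Delta_0x_1=(d-1)x_1$ yields
$(d-1)\tau=2\int_{\sph}f\,\la\nabla_0x_1,\nabla_0f\ra\,d\sigma$. With $k=(d-1)^2/4$, two
applications of the Cauchy-Schwarz inequality give
$$
 k\tau^2\le E\int_{\sph}(1-x_1^2)f^2\,d\sigma\le E(1-\tau^2),
$$
a known form of the uncertainty principle (cf.\ \cite{RV}). Hence
$\tau\le t:=\sqrt{E/(E+k)}$, and $(1-\tau)E\ge(1-t)E=kt^2/(1+t)$. The last quantity
increases with $t$, and so with $E$. Finally $E\ge\mu_1=d-1$, and at $E=d-1$ we have
$t=2/\sqrt{d+3}$. This proves the first assertion.
\end{proof}

\begin{rem}
It is also stated in \cite[Theorem 4.1]{DX} that $B_2=1/8$ is optimal in \eqref{UP}.
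That statement is not correct, since $B_2=1/4$ is admissible. To see this, let $d=2$,
so that $\gamma_n=1$, and apply \eqref{squares} with $\varepsilon=1/(2E)$ and
$$
 p_n=\frac{n+1}{2n(1+\varepsilon n)},\qquad q_n=\frac{(n-1)(1+\varepsilon(n-1))}{2n}.
$$
This is allowed because $\sum n^2a_n^2=E<\infty$. From $(1+s)^{-1}\le1-s+s^2$ for $s\ge0$ we get
$$
 w_n\ge\varepsilon\,\frac{3n-1}{2n}-\varepsilon^2\,\frac{n(n+1)}2\ge\varepsilon-\varepsilon^2n^2 .
$$
Thus $1-\tau\ge Q(a)\ge\varepsilon-\varepsilon^2E=1/(4E)$. The optimality of $C_2=8$ in
\eqref{HR} is not affected.
\end{rem}

\end{document}
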